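\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Three-User Blind Index Coding: Large-Alphabet Capacity and the Insufficiency of Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind index coding (BIC), a sender broadcasts to users whose side information it knows only statistically. Kao, Maddah-Ali, and Avestimehr gave inner and outer bounds for three users, and conjectured that random coding is optimal at the threshold where their hybrid scheme stops helping. We reduce the three-user capacity region to one extremal problem for entropy under erasures. We then show that their outer bound is the capacity region in the limit of long packets, for all side information parameters. For their binary model, we prove the conjecture for linear codes and disprove it in general: nonlinear codes beat random coding throughout the interior parameter range in which the outer bound allows a gain. We also find the linear capacity region of every pairwise symmetric problem. Finally, we prove that the outer bound is not tight for any finite alphabet, apart from degenerate cases that we list.
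\end{abstract}

\section{Introduction}

A server can often estimate how much of a file a user has cached or overheard without knowing which parts. Kao, Maddah-Ali, and Avestimehr~\cite{KMA} modeled this situation as \emph{blind index coding} (BIC), a generalization of index coding~\cite{BK,BBJK} in which each user sees the other users' messages through erasure channels. They solved the two-user problem and the fully symmetric problem. For three users they gave a linear \emph{hybrid coding} scheme and an outer bound, which do not meet in general.

The gap is already present in the pairwise symmetric problem, where the three pairs of users have erasure probabilities $a\geq b\geq c$. The bounds of~\cite{KMA} on the symmetric capacity are
\begin{equation}\label{eq:old}
\frac{1}{1+a+b-(ab-c)^+}\;\leq\; C_{sym}\;\leq\;\frac{1}{1+a+b-\frac{(a-c)(b-c)}{1-c}},
\end{equation}
where $u^+=\max\{u,0\}$. For $c\geq ab$ the left side is the rate of conventional random coding. The concluding section of~\cite{KMA} conjectures that at $c=ab$ the least informed user can always decode the other two messages, so that the left side is the capacity. Later work~\cite{VLWL} studied two-user BIC over erasure broadcast channels. We know of no improvement of the three-user bounds.

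This paper asks: \emph{``Which of the two bounds, if either, is the capacity?''} The answer depends on the class of codes and on the size of the unit that is erased. For linear codes, the left side of (\ref{eq:old}) is exact. For long packets, the right side is exact in the limit. For arbitrary binary codes and $0<ab\leq c<b$, the capacity lies strictly between the two.

Our contributions are the following.
\begin{enumerate}
\item We express the three-user capacity region, over any finite field, through a single gain function (Theorem~\ref{thm:cap}).
\item We show that $L$-bit packets achieve the whole outer bound of~\cite{KMA} to within $O(1/\sqrt L)$. We then emulate packets with a nonlinear binary code, which disproves the conjecture for all $0<b\leq a<1$ (Theorem~\ref{thm:ach}).
\item We determine when linear codes have a positive gain, and find the linear capacity region for a class that includes all pairwise symmetric problems (Theorem~\ref{thm:lin}).
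\item We prove a new converse for finite alphabets. It shows that the outer bound is strict, and that binary hybrid coding is optimal to first order as one user's side information about one message vanishes (Theorem~\ref{thm:fin}).
\end{enumerate}
We do not obtain a closed form for the binary gain function in general.

Section~\ref{sec:problem} states the problem, and Section~\ref{sec:example} gives a small counterexample to the conjecture. Sections~\ref{sec:ach} and~\ref{sec:outer} contain the schemes and the converses. Section~\ref{sec:num} evaluates the results, and Section~\ref{sec:concl} lists what remains open.

\section{The Blind Index Coding Problem}\label{sec:problem}

\subsubsection*{Network model}
Let $q$ be a prime power. User~$i\in\{1,2,3\}$ wants a message $W_i$ that is uniform on $\F_q^{m_i}$, and the messages are independent. The sender broadcasts a function $X\in\F_q^n$ of the messages without error. A code is \emph{linear} if this function is $\F_q$-linear. Entropies are in $q$-ary units unless stated otherwise.

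\subsubsection*{Side information model}
For $j\neq i$, User~$i$ observes each symbol of $W_j$ independently with probability $1-\mu_{ij}$, and knows which symbols it observed. The sender knows only $\{\mu_{ij}\}$. The model of~\cite{KMA} is $q=2$. The case $q=2^L$ describes $L$-bit packets that are stored or missed as a whole.

\subsubsection*{Capacity region}
A triple $(r_1,r_2,r_3)$ is achievable if there are codes with $m_i/n\to r_i$ and vanishing error probability at every user. Let $\mathcal C_q$ be the closure of the set of achievable triples, and $\mathcal C_q^{\lin}$ its analogue for linear codes. For $\{i,j,k\}=\{1,2,3\}$ put
\[
R_i=r_i+\mu_{ij}r_j+\mu_{ik}r_k .
\]
Conventional random coding achieves the region $R_1,R_2,R_3\leq1$.

Call User~$i$ \emph{dominated} if $\mu_{ij}>\mu_{kj}$ and $\mu_{ik}>\mu_{jk}$. At most one user is dominated, since Users~$i$ and $j$ would require both $\mu_{ik}>\mu_{jk}$ and $\mu_{jk}>\mu_{ik}$. If none is, random coding is optimal; see~\cite[Theorem~2]{KMA} or Section~\ref{sec:conv}. \emph{From now on User~1 is dominated}, and we write
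\[
a=\mu_{12}>c=\mu_{32},\qquad b=\mu_{13}>d=\mu_{23}.
\]
Define
\[
x(p)=\frac{p-c}{1-c},\qquad y(p')=\frac{p'-d}{1-d},\qquad M=\min\{(1-c)r_2,(1-d)r_3\},\qquad \Gamma=Mxy,
\]
where $x=x(a)$ and $y=y(b)$. The outer bound of~\cite[Theorem~2]{KMA} is then
\begin{equation}\label{eq:KMA}
R_1-\Gamma\leq1,\qquad R_2\leq1,\qquad R_3\leq 1.
\end{equation}

\subsubsection*{The gain function}
We will replace $\Gamma$ by the following quantity.

\begin{definition}
A \emph{test source} is a random vector $Z=(A,B)\in\F_q^{\ell_A}\times\F_q^{\ell_B}$ with $\ell_A,\ell_B\geq1$. It is \emph{linear} if it is uniform on a subspace. Let the random set $S$ contain each coordinate of $A$ with probability $1-p$ and each coordinate of $B$ with probability $1-p'$, independently of each other and of $Z$. Conditioning on $Z_S$ always includes conditioning on $S$. Put
\[
G(p,p')=H(Z|Z_S),\qquad G^*=\max\{G(c,1),G(1,d)\},\qquad \Phi=G(a,b)-G^*,\qquad \nu=\min\Big\{\frac{r_2}{\ell_A},\frac{r_3}{\ell_B}\Big\}.
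\]
We call $G$ the \emph{profile} of $Z$. The \emph{gain} $\gamma_q(r_2,r_3)$ is the supremum of $\nu\Phi$ over all test sources, and $\gamma_q^{\lin}(r_2,r_3)$ is the supremum over linear ones.
\end{definition}

Write $\partial_1,\partial_2$ for the derivatives in $p,p'$, and put $\sD_1=p\,\partial_1$ and $\sD_2=p'\partial_2$. For any set function $F$,
\begin{equation}\label{eq:russo}
\partial_1\E F(S)=\sum_{i}\E[F(S\setminus i)-F(S\cup i)],\qquad \sD_1\E F(S)=\sum_i\E[F(S)-F(S\cup i)],
\end{equation}
where $i$ runs over the coordinates of $A$. This gives the standard identities for EXIT functions (cf.~\cite{MMRU})
\begin{equation}\label{eq:exit}
\partial_1G=\sum_iH(A_i|Z_{S\setminus i}),\qquad \partial_1^2G=\sum_{i\neq i'}I(A_i;A_{i'}|Z_{S\setminus\{i,i'\}}),
\end{equation}
and their analogues for $B$. Thus $G$ is nondecreasing and convex in each argument. The derivatives $\partial_1G\in[0,\ell_A]$ and $\partial_2G\in[0,\ell_B]$ are nondecreasing in both arguments.

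\begin{lemma}\label{lem:basic}
(a) On $[c,1]\times[d,1]$,
\begin{equation}\label{eq:bilinear}
G(p,p')-G^*\leq\min\{(1-c)\ell_A,(1-d)\ell_B\}\,x(p)\,y(p').
\end{equation}
Hence $0\leq\gamma_q^{\lin}\leq\gamma_q\leq\Gamma$, and both gains are continuous in $(r_2,r_3)$.

(b) The bound $\nu\Phi\leq\gamma_q$ also holds for the profile $H(Z|Z_S,T)$, where $T$ is finite-valued and $(Z,T)$ is independent of $S$. If $Z$ is uniform on a coset of a subspace given each value of $T$, then $\nu\Phi\leq\gamma_q^{\lin}$.
\end{lemma}
\begin{proof}
(a) By separate convexity, $G$ lies below the bilinear interpolation of its four corner values. Three of these are at most $G^*$. The bounds on the derivatives give $G(1,1)\leq G^*+\min\{(1-c)\ell_A,(1-d)\ell_B\}$. This proves (\ref{eq:bilinear}). A constant source has $\Phi=0$. The gains are nondecreasing, homogeneous of degree one, and at most $\Gamma$, so they are continuous.

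(b) Profiles are invariant under translation and add under concatenation of independent sources. Concatenate $N$ sources, of which $N\Pr[T=t]+O(1)$ have the conditional law given $T=t$, and let $N\to\infty$.
\end{proof}

\section{Motivating Example}\label{sec:example}

Let $q=2$, $a=b=0.95$, and $c=d=ab=0.9025$, in the pairwise symmetric problem. The conjectured symmetric capacity is $1/2.9$.

Suppose that the sender quantizes each block of $(W_2,W_3)$ so that the quantization error is distributed like a test source $Z$. It describes only the quantized value. Compared with describing the whole block, this saves User~1 exactly $G(a,b)$ bits. Users~2 and~3 need $G^*$ further parity bits to remove the error, and User~1 must absorb these too. Its net saving is $\Phi$.

Let $U$ be uniform on $\F_2^3$. Let $A\in\{0,1\}^8$ be the indicator vector of $U$, and let $B\in\F_2^7$ list the nonzero linear forms in $U$. The observed forms have rank $0$, $1$, or $2$ with probabilities
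\[
P_0=p'^7,\qquad P_1=7(1-p')p'^6,\qquad P_2=21(1-p')^2p'^5+7(1-p')^3p'^4 .
\]
Rank $j$ leaves $2^{3-j}$ candidates for $U$. If the $1$ in $A$ is observed, then $U$ is known. Otherwise $U$ is uniform on the candidates whose positions in $A$ are erased. Therefore
\[
G(p,p')=p\sum_{j=0}^2P_j\,\E\log_2\big(1+\mathrm{Bin}(2^{3-j}-1,p)\big).
\]
To five decimals, $G(a,b)=2.45507$, $G(c,1)=2.58314$, and $G(1,c)=2.32445$. Concatenate this source with an independent copy in which $A$ and $B$ are exchanged. The result has $\ell_A=\ell_B=15$ and
\[
\Phi=2G(a,b)-G(c,1)-G(1,c)>0.0025 .
\]
By Theorem~\ref{thm:cap} below, $C_{sym}>1/(2.9-0.00016)$, which contradicts the conjecture.

\begin{remark}
The eight bits of $A$ imitate one packet, because the position of the $1$ is either seen or missed. Section~\ref{sec:ach} uses this pulse-position encoding in general. The example is related to two known failures of concavity. Mutual information matrices need not be positive semidefinite~\cite{Jak}, and mutual information need not be jointly concave in the numbers of observations through two non-Gaussian channels~\cite{KM}.
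\end{remark}

\section{Achievability}\label{sec:ach}

We first state the capacity theorem and our lower bounds on the gain. We then describe the scheme and construct the test sources.

\subsection{3-user Capacity Region}

\begin{theorem}\label{thm:cap}
For every $q$, the region $\mathcal C_q$ consists of the nonnegative triples with
\begin{equation}\label{eq:cap}
R_1-\gamma_q(r_2,r_3)\leq1,\qquad R_2\leq1,\qquad R_3\leq1.
\end{equation}
The same holds for $\mathcal C_q^{\lin}$ with $\gamma_q^{\lin}$ in place of $\gamma_q$.
\end{theorem}

\begin{theorem}\label{thm:ach}
Let $r_2,r_3>0$.
\begin{enumerate}
\item[(a)] If $q=2^L$, then $\gamma_q\geq\Gamma-3M/\sqrt L$. Hence $\mathcal C_{2^L}$ converges to the region (\ref{eq:KMA}) as $L\to\infty$.
\item[(b)] For every $q$, including $q=2$, we have $\gamma_q>0$.
\item[(c)] If $c=d=0$ or $\max\{a,b\}=1$, then $\gamma_q^{\lin}=\gamma_q=\Gamma$ for every $q$.
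\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $c\leq d$ and $r_2=r_3=1$. The hybrid scheme of~\cite[Theorem~1]{KMA} has gain $\big(b-d-b(1-a)(1-d+c)\big)^+$. For comparison, let $B$ be one uniform symbol. Depending on a coin $T$, let $A=B$ with probability $\lambda=(1-d)/(1-c)$ and $A=0$ otherwise. Then $G=\lambda pp'+(1-\lambda)p'$ and $G^*=d$, so $\gamma^{\lin}_q\geq b-d-b(1-a)\lambda$. We have $\lambda\leq1-d+c$, with strict inequality when $0<c<d$. Thus even this linear source recovers the hybrid rate, and it can improve on it.
\end{remark}

\subsection{Proof of Achievability in Theorem~\ref{thm:cap}}

A covering argument turns any test source into a deterministic quantizer.

\begin{lemma}\label{lem:quant}
For every test source and $\epsilon>0$, there are an integer $t$ and a map $f$ on $\F_q^{t\ell_A}\times\F_q^{t\ell_B}$ such that, for uniform $W$ and all $p,p'$,
\[
|H(W|f(W),W_S)-tG(p,p')|\leq\epsilon t .
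\]
For a linear source, $f$ can be taken linear.
\end{lemma}
\begin{proof}
For a linear source, take $t=1$ and a linear map whose kernel is the support of $Z$.

In general, we may assume by continuity that the law $P$ of $Z$ is rational. Put $\ell=\ell_A+\ell_B$, and let $t$ be a large multiple of the denominators. The set $\mathcal T\subset\F_q^{t\ell}$ of $t$-sequences of type $P$ has $\log_q|\mathcal T|=tH(Z)-o(t)$. By a union bound, $\lceil(1+t\ell\ln q)q^{t\ell}/|\mathcal T|\rceil$ random translates of $\mathcal T$ cover $\F_q^{t\ell}$ with positive probability. Hence there is a map $f$ with
\[
\tilde Z=W-f(W)\in\mathcal T,\qquad H(f(W))\leq t\ell-tH(Z)+o(t).
\]
The laws of the $t$ blocks of $\tilde Z$ average to $P$. Both $H(Z|Z_S)$ and $H(Z_S|S)$ are subadditive over blocks and concave in the law. Therefore
\begin{align*}
H(W|f(W),W_S)&\leq H(\tilde Z|\tilde Z_S)\leq tG(p,p'),\\
H(W|f(W),W_S)&\geq H(W|f(W))-H(\tilde Z_S|S)\geq tH(Z)-tH(Z_S|S)-o(t).
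\end{align*}
The last expression equals $tG(p,p')-o(t)$.
\end{proof}

By homogeneity it suffices to achieve triples that satisfy (\ref{eq:cap}) strictly. By Lemma~\ref{lem:quant}, there is then a map $f$ on blocks of $\ell_A+\ell_B$ symbols whose profile $G=H(W|f(W),W_S)$ satisfies
\[
\max\{R_1-\nu\Phi,\ R_2,\ R_3\}<1-4\epsilon
\]
for some $\epsilon>0$. Below, a \emph{hash} is multiplication by an independent uniform random matrix over $\F_q$. Two distinct vectors have the same hash of length $N$ with probability $q^{-N}$.

\subsubsection*{Encoding}
The sender proceeds in three steps.
\begin{enumerate}
\item It forms $\nu n+o(n)$ disjoint blocks, each with $\ell_A$ symbols of $W_2$ and $\ell_B$ symbols of $W_3$. Let $Y$ list the values of $f$ on these blocks, written as vectors over $\F_q$, and all unused symbols of $W_2$ and $W_3$.
\item It computes a hash $\Pi$ of the blocks, of length $\lceil n(\nu G^*+2\epsilon)\rceil$.
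\item It broadcasts a hash $X$ of $(W_1,Y,\Pi)$, of length $n$.
\end{enumerate}

\subsubsection*{Decoding}
Each list below contains the true value with probability tending to one, by the law of large numbers for the independent blocks and erasures.

For User~1, one block has $H(f(W)|W_S)=a\ell_A+b\ell_B-G(a,b)$. Conditional typicality therefore gives a list of at most $q^{n(ar_2+br_3-\nu G(a,b)+\epsilon)}$ candidates for $Y$. Allowing all values of $W_1$ and $\Pi$ gives at most $q^{n(R_1-\nu\Phi+3\epsilon)+o(n)}$ candidates for $(W_1,Y,\Pi)$. By a union bound, $X$ identifies the correct one with high probability.

User~2 has at most $q^{n(R_2+\epsilon)}$ message triples consistent with its side information. Each determines one candidate for $(W_1,Y,\Pi)$, so this user also recovers $(W_1,Y,\Pi)$ from $X$. From $Y$ and its side information about $W_3$, it lists at most $q^{n(\nu G(1,d)+\epsilon)}$ candidates for the blocks. Since $G(1,d)\leq G^*$, the hash $\Pi$ identifies the correct one. User~3 does the same, using $G(c,1)\leq G^*$.

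The error probability averaged over the two matrices vanishes, so some fixed matrices suffice. The code is linear when $f$ is.\hfill\qed

\subsection{Proof of Theorem~\ref{thm:ach}}

\subsubsection*{(a) A product source}
Let
\[
\ell_A=\lceil L/(1-c)\rceil,\qquad \ell_B=\lceil L/(1-d)\rceil,\qquad\text{so that}\qquad \nu\geq M/(L+1).
\]
Let $U$ be a uniform $L\times L$ binary matrix. Let $g_1,\ldots,g_{\ell_A}$ and $h_1,\ldots,h_{\ell_B}$ be independent uniform vectors in $\F_2^L$, which form the variable $T$ of Lemma~\ref{lem:basic}(b). Define the $L$-bit symbols
\[
A_i=g_i^\top U,\qquad B_j=Uh_j .
\]
This row-and-column structure is familiar from product codes~\cite{Elias} and regenerating codes~\cite{RSK}.

Let $\rho$ and $\rho'$ be the codimensions of the spans of the observed $g_i$ and the observed $h_j$. They are independent. The matrices $U$ that give all-zero observations are the bilinear forms on the two quotient spaces, so $U$ retains $\rho\rho'$ bits of uncertainty. Hence
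\[
G(p,p')=\E[\rho]\,\E[\rho']/L-H(U|Z,T),
\]
and the last term cancels in $\Phi$.

Given that $N$ of the $g_i$ are observed, we have $\rho\geq L-N$. Counting the vectors orthogonal to all of them gives $\E[2^\rho|N]\leq1+2^{L-N}$, and so $\E[\rho|N]\leq(L-N)^++1$. At $p=c$, the number $N$ has mean at least $L$ and variance at most $L+1$, so $\E(L-N)^+\leq\frac12\sqrt{L+1}\leq\sqrt L$. It follows that
\begin{equation}\label{eq:codim}
\E\rho\leq1+\sqrt L\ \text{ at }p=c,\qquad \E\rho\geq Lx-1\ \text{ at }p=a,\qquad \rho=L\ \text{ at }p=1 .
\end{equation}
The same holds for $\rho'$ with $d,b,y$ in place of $c,a,x$. Therefore
\begin{equation}\label{eq:prod}
\Phi\geq\frac{(Lx-1)^+(Ly-1)^+}{L}-1-\sqrt L\geq Lxy-3-\sqrt L .
\end{equation}
Since $\gamma_q\geq0$, this gives $\gamma_q\geq M\big(xy-(4+\sqrt L)/(L+1)\big)$. The claim follows for $L\geq4$, and it is trivial for $L<4$.

\subsubsection*{(b) Emulating packets}
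Replace each symbol $Z_u$ of the product source by its indicator vector in $\{0,1\}^{2^L}\subset\F_q^{2^L}$. Let $G^\circ$ be the new profile in bits, and let $G$ be the old profile in $L$-bit units. We claim that
\begin{equation}\label{eq:onehot}
LG(p,p')-(\ell_A+\ell_B)\leq G^\circ(p,p')\leq LG(p,p').
\end{equation}

Let $\mathcal E_u$ be the set of erased positions in the indicator vector of $Z_u$, and put $S=\{u:Z_u\notin\mathcal E_u\}$. This set is independent of $(Z,T)$ and has the law used to define $G(p,p')$. The new observation is equivalent to $(S,Z_S,(\mathcal E_u)_u)$, which proves the upper bound.

Given $(Z,T,S)$, the sets $\mathcal E_u$ are independent. For $u\in S$, the law of $\mathcal E_u$ is determined by $Z_S$. For $u\notin S$, it is the original law conditioned on the event $Z_u\in\mathcal E_u$. Its divergence from the original law is then $\log_2(1/p)$ for a coordinate of $A$, and $\log_2(1/p')$ for a coordinate of $B$. Mutual information is at most the mean divergence from any reference law, so in bits
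\[
I\big(Z;(\mathcal E_u)_u\,\big|\,Z_S,T\big)\leq\ell_A\,p\log_2\frac1p+\ell_B\,p'\log_2\frac1{p'}\leq\ell_A+\ell_B .
\]
This proves (\ref{eq:onehot}). By (\ref{eq:prod}), the new source has $\Phi\geq L(Lxy-3-\sqrt L)-\ell_A-\ell_B$ bits. This is positive for large $L$, because $xy>0$ and $\ell_A+\ell_B=O(L)$.

\subsubsection*{(c) Degenerate cases}
If $c=d=0$, let $A=B$ be one uniform symbol. Then $\nu\Phi=Mab=\Gamma$.

If $a=1$, take $\ell_A,\ell_B$ as in (a). Let $U$ be uniform on $\F_q^L$, and let the coordinates of $Z$ be independent random linear forms in $U$, with the forms included in $T$. The estimates (\ref{eq:codim}) hold over $\F_q$ and give $\Phi\geq Ly-2-\sqrt L$. Letting $L\to\infty$ yields $\gamma_q^{\lin}\geq My=\Gamma$. The case $b=1$ is symmetric.\hfill\qed

\section{Outer Bounds}\label{sec:outer}

We first complete the proof of Theorem~\ref{thm:cap}. We then bound the gain for linear codes, and finally for arbitrary codes over a fixed alphabet.

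\subsection{Proof of the Converse in Theorem~\ref{thm:cap}}\label{sec:conv}

Given a sequence of codes with vanishing error, apply Lemma~\ref{lem:basic}(b) with $Z=(W_2,W_3)$ and $T=(X,W_1)$. Fano's inequality at User~2 gives $H(W_2|T,(W_3)_S)=o(n)$ when $W_3$ is erased with probability $d$. At User~3 it gives $H(W_3|T,W_2)=o(n)$. Hence $G(1,d)=o(n)$, and in the same way $G(c,1)=o(n)$.

Let $Z_S$ be the side information of User~1. Then
\begin{align*}
n\geq H(X|Z_S)&=I(X;W_1|Z_S)+H(X|W_1,Z_S)\\
&\geq m_1+am_2+bm_3-G(a,b)-o(n).
\end{align*}
Lemma~\ref{lem:basic}(b) gives $G(a,b)\leq\gamma_q(m_2,m_3)+o(n)$. For a linear code it gives the same bound with $\gamma_q^{\lin}$. Dividing by $n$ proves the first inequality in (\ref{eq:cap}).

The same computation applies to any user $i$. If that user is not dominated, monotonicity of $G$ bounds the subtracted term by the corresponding $G^*=o(n)$. Hence $R_i\leq1$.\hfill\qed

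\subsection{Linear Codes}

\begin{theorem}\label{thm:lin}
Let $r_2,r_3>0$, and let $q$ be arbitrary.
\begin{enumerate}
\item[(a)] If $c=d$, then $\gamma_q^{\lin}=\min\{r_2,r_3\}(ab-c)^+$.
\item[(b)] In general, $\gamma_q^{\lin}>0$ if and only if
\[
\frac{\ln a}{\ln c}+\frac{\ln b}{\ln d}<1,
\]
where a term with denominator $\ln0$ is read as $0$.
\end{enumerate}
\end{theorem}

The key lemma is the concavity of matroid rank under Poisson sampling, due to Dughmi, Roughgarden, and Yan~\cite{DRY}. We include the proof in our notation.

\begin{lemma}\label{lem:convex}
The profile of a linear source is a convex function of $(\ln p,\ln p')$.
\end{lemma}
\begin{proof}
Fix a direction $(\theta_A,\theta_B)$. Put $\theta_u=\theta_A$ for coordinates of $A$ and $\theta_u=\theta_B$ for coordinates of $B$. By (\ref{eq:russo}), the second derivative in this direction is
\[
(\theta_A\sD_1+\theta_B\sD_2)^2G=\sum_{u,v}\theta_u\theta_vI(Z_u;Z_v|Z_S),
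\]
including the terms $u=v$. Given $Z_S$, each coordinate is constant or uniform. Two uniform coordinates are either independent or determine each other. The uniform coordinates thus fall into equivalence classes $C$, and the sum equals $\E\sum_C(\sum_{u\in C}\theta_u)^2\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
(a) In logarithmic coordinates, $(a,b)$ lies on the segment from $(ab,1)$ to $(1,ab)$. Hence $G(a,b)\leq\max\{G(ab,1),G(1,ab)\}$. Monotonicity and (\ref{eq:bilinear}) bound this by $G^*+\min\{\ell_A,\ell_B\}(ab-c)^+$, which gives the upper bound. It is attained by a constant source or by one uniform symbol $A=B$.

(b) Let $\theta=\ln a/\ln c$ and $\theta'=\ln b/\ln d$, both of which lie in $[0,1)$. If $\theta+\theta'\geq1$, then $c,d>0$, $a=c^\theta$, and $b\leq d^{1-\theta}$. Lemma~\ref{lem:convex} gives
\[
G(a,b)\leq\theta G(c,1)+(1-\theta)G(1,d)\leq G^*.
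\]

Now let $\theta+\theta'<1$. Repeating one uniform symbol in all coordinates gives $\Phi=a^{\ell_A}b^{\ell_B}-\max\{c^{\ell_A},d^{\ell_B}\}$. If $c,d>0$, this is positive when $\ell_A/\ell_B$ is close enough to $\ln d/\ln c$. If $c=0$, take $\ell_A=1$ and $\ell_B$ large. The case $d=0$ is symmetric.
\end{proof}

\begin{remark}
The product source is linear over $\F_2$ but not over $\F_{2^L}$, so Theorems~\ref{thm:ach}(a) and~\ref{thm:lin} are consistent. Separations between linear and nonlinear codes are known in classic index coding~\cite{LS,ESG}. With a blind sender, three users suffice.
\end{remark}

\subsection{Arbitrary Codes over a Finite Alphabet}

\begin{theorem}\label{thm:fin}
\begin{enumerate}
\item[(a)] Let $r_2,r_3>0$, $\max\{a,b\}<1$, and $(c,d)\neq(0,0)$. Then $\gamma_q<\Gamma$ for every $q$.
\item[(b)] Fix $c=d$ and $a\in(c,1)$. As $b\to1$,
\[
\gamma_2(1,1)=ab-c+o(1-b).
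\]
The same holds with the roles of $a$ and $b$ exchanged.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) and Theorem~\ref{thm:ach}(c) determine exactly when $\gamma_q=\Gamma$. In the setting of (b),
\[
\Gamma=ab-c+\frac{c(1-a)(1-b)}{1-c}.
\]
So the new converse removes all but a vanishing fraction of the gap in (\ref{eq:old}).
\end{remark}

The idea is that nearly independent observations cannot reduce a conditional variance quickly. Tracking variances as random coordinates are revealed goes back at least to the pinning lemma of Montanari~\cite{Mon}. Here we combine it with an approximate Bessel inequality, and control unlikely symbols by a separate concave potential.

Let $\pi_i$ and $\sigma_j$ be the conditional laws of $A_i$ and $B_j$ given $Z_S$. Put $\eta(t)=t\ln(1/t)$. For $0<\epsilon\leq1/e$, put $\psi=\min\{\eta,\eta(\epsilon)\}$, which is concave. Define the following functions of $(p,p')$:
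\begin{align*}
V&=\E\sum_{j,t}\sigma_j(t)(1-\sigma_j(t)),& I_A&=(\ln q)\,p^2\partial_1^2G,\\
\Psi&=\E\sum_{i,s}\psi(\pi_i(s)),& I_B&=(\ln q)\,p'^2\partial_2^2G .
\end{align*}
By (\ref{eq:exit}), $I_A=\sum_{i\neq i'}I(A_i;A_{i'}|Z_S)$ in nats, and likewise for $I_B$.

\begin{lemma}\label{lem:var}
Let $0<p_1<p_2\leq1$, and let $J\subset(0,1]$ be an interval of positive length. Write $\bar F(p)$ for the average of $F(p,p')$ over $p'\in J$, and $\langle F\rangle=\int_{p_1}^{p_2}\bar F(p)\,dp$. Every test source satisfies
\begin{equation}\label{eq:var}
\frac{\bar V(p_2)}{p_2}-\frac{\bar V(p_1)}{p_1}\leq\frac1{p_1^2}\Big[\frac1\epsilon\sqrt{2\langle I_A\rangle(\ell_B+2\langle I_B\rangle)}+2\langle\partial_2\Psi\rangle\Big].
\end{equation}
\end{lemma}

The lemma is proved in Appendix~\ref{app:var}, and Theorem~\ref{thm:fin}(b) in Appendix~\ref{app:first}.

\begin{proof}[Proof of Theorem~\ref{thm:fin}(a)]
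By symmetry assume $c>0$. Suppose that $\nu\Phi\to\Gamma$ along a sequence of test sources. By (\ref{eq:bilinear}), the function
\[
\Lambda(p,p')=Mx(p)y(p')-\nu\big(G(p,p')-G^*\big)
\]
is nonnegative on $[c,1]\times[d,1]$. It is concave in each argument and tends to $0$ at the interior point $(a,b)$. A nonnegative concave function on an interval is bounded by a fixed multiple of its value at a given interior point. Applying this in each argument shows that $\Lambda\to0$ uniformly. Convexity then gives convergence of the derivatives in the interior:
\begin{equation}\label{eq:lim}
\nu\,\partial_1G\to\frac{My(p')}{1-c},\qquad \nu\,\partial_2G\to\frac{Mx(p)}{1-d}.
\end{equation}
These derivatives are bounded by $r_2$ and $r_3$, so the limits may be integrated.

Fix $c<p_1<p_2<1$ and a closed interval $J\subset(d,1)$. The first limit in (\ref{eq:lim}) does not depend on $p$, so $\nu\langle I_A\rangle\to0$. We also have
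\[
\nu(\ell_B+2\langle I_B\rangle)\leq r_3\Big(1+\frac{2\ln q}{|J|}\Big),\qquad \nu\langle\partial_2\Psi\rangle\leq\frac{r_2\,q\,\eta(\epsilon)}{|J|}.
\]
Multiply (\ref{eq:var}) by $\nu$, pass to the limit, and then let $\epsilon\to0$. This gives
\begin{equation}\label{eq:slow}
\limsup\Big[\frac{\nu\bar V(p_2)}{p_2}-\frac{\nu\bar V(p_1)}{p_1}\Big]\leq0 .
\end{equation}

The inequalities $t(1-t)\leq\eta(t)\leq\sqrt{t(1-t)}$ and Cauchy--Schwarz give
\[
V\leq(\ln q)\,\sD_2G\leq\sqrt{q\,\ell_BV}.
\]
By the second limit in (\ref{eq:lim}), $\liminf\nu\bar V(p_2)$ is therefore at least a positive constant that does not depend on $p_1$. On the other hand, $\limsup\nu\bar V(p_1)\leq(\ln q)Mx(p_1)/(1-d)$. As $p_1\downarrow c$, we have $x(p_1)\to0$ while $p_1\geq c>0$. This contradicts (\ref{eq:slow}).
\end{proof}

\section{Numerical Results}\label{sec:num}

We now return to the pairwise symmetric problem of (\ref{eq:old}), in which $\mu_{12}=\mu_{21}=a$, $\mu_{13}=\mu_{31}=b$, and $\mu_{23}=\mu_{32}=c$.

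\begin{corollary}\label{cor:sym}
Let $0<c<b\leq a<1$. The symmetric capacity of linear codes equals the left side of (\ref{eq:old}). The symmetric capacity with $L$-bit packets tends to the right side as $L\to\infty$. The binary symmetric capacity is strictly below the right side, and for $c\geq ab$ it is strictly above the left side.
\end{corollary}
\begin{proof}
Since $\gamma_q(1,1)\leq\Gamma\leq b-c$, the first constraint in (\ref{eq:cap}) implies the other two at symmetric rates. Hence $C_{sym}=1/(1+a+b-\gamma_q(1,1))$, and likewise for linear codes. Now apply Theorems~\ref{thm:ach}, \ref{thm:lin}, and~\ref{thm:fin}.
\end{proof}

The table shows the symmetric capacities for $a=\frac23$ and $b=\frac12$, a setting plotted in~\cite{KMA}. The conjectured threshold is $c=\frac13$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$c$ & linear codes & arbitrary binary codes & packets, $L\to\infty$\\ \hline
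$0$ & $6/11$ & $6/11$ & $6/11$\\
$1/6$ & $1/2$ & in $[1/2,\,30/59)$ & $30/59$\\
$1/3$ & $6/13$ & in $(6/13,\,12/25)$ & $12/25$\\
$1/2$ & $6/13$ & $6/13$ & $6/13$
\end{tabular}
\end{center}

The binary gain guaranteed by the proof of Theorem~\ref{thm:ach}(b) is very small, because one packet is emulated by $2^L$ bits.

\begin{remark}
The strict inequalities are not special to symmetric problems. Suppose that all $\mu_{ij}$ lie in $(0,1)$ and User~1 is dominated. For small $r_2=r_3>0$, only the first constraint in (\ref{eq:cap}) is active. Hence $\mathcal C_q$ lies strictly between the random coding region and (\ref{eq:KMA}) for every $q$. For such parameters, random coding is optimal exactly when no user is dominated.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

Each of the two bounds in (\ref{eq:old}) is the exact answer to a natural version of three-user BIC. The inner bound is the linear capacity, and the outer bound is the long-packet capacity. At the threshold $c=ab$ of the binary problem, both the scheme and the converse of~\cite{KMA} can be strictly improved.

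The value of $\gamma_2$ remains open in general. Theorem~\ref{thm:cap} expresses it as a supremum over test sources of unbounded length, and we have neither a closed form nor a bound on the length needed. Two narrower questions also remain. Is the $o(1-b)$ term in Theorem~\ref{thm:fin}(b) zero for $b$ close to $1$? What is the value of $\gamma_q^{\lin}$ when $c\neq d$?

\appendix
\subsection{Proof of Lemma~\ref{lem:var}}\label{app:var}

All information quantities in this proof are in nats. Fix $S$ and a value of $Z_S$, and work in $L^2$ of the conditional law. For $\pi_i(s)>0$ put
\[
\xi_{is}=\frac{\mathbf 1\{A_i=s\}-\pi_i(s)}{\sqrt{\pi_i(s)}},\qquad \zeta_{jt}=\mathbf 1\{B_j=t\}-\sigma_j(t),
\]
and write $(\xi,\zeta)$ for the inner product. Revealing $A_i$ lowers the variance of $\zeta_{jt}$ by $\sum_s(\xi_{is},\zeta_{jt})^2$ on average. By (\ref{eq:russo}),
\[
\sD_1V=\E\sum_{i,s,j,t}(\xi_{is},\zeta_{jt})^2 .
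\]
We split this sum according to the size of $\pi_i(s)$.

\subsubsection*{Terms with $\pi_i(s)<\epsilon$}
Let $\sigma_{j|s}$ and $\pi_{i|t}$ denote the laws after further conditioning on $A_i=s$ and on $B_j=t$, respectively. Pinsker's inequality gives
\begin{align*}
\sum_t(\xi_{is},\zeta_{jt})^2&=\pi_i(s)\|\sigma_{j|s}-\sigma_j\|_2^2\leq2\pi_i(s)D(\sigma_{j|s}\|\sigma_j)\\
&=2\Big[\eta(\pi_i(s))-\sum_t\sigma_j(t)\eta(\pi_{i|t}(s))\Big]\\
&\leq2\Big[\psi(\pi_i(s))-\sum_t\sigma_j(t)\psi(\pi_{i|t}(s))\Big].
\end{align*}
The last step uses $\psi\leq\eta$, with equality on $[0,\epsilon]$. By concavity, the last bracket is nonnegative for every $(i,s,j)$. By (\ref{eq:russo}), its expected sum over all $(i,s,j)$ is $\sD_2\Psi$. So $\sD_2\Psi\geq0$, and these terms contribute at most $2\sD_2\Psi$.

\subsubsection*{Terms with $\pi_i(s)\geq\epsilon$}
Let $P=\sum\xi_{is}\otimes\xi_{is}$, summed over these $(i,s)$, and let $Q=\sum_{j,t}\zeta_{jt}\otimes\zeta_{jt}$. The terms sum to $\tr(PQ)$. Since $Q$ is positive semidefinite,
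\[
\tr(PQ)\leq\tr Q+\|(P-\mathrm{Id})_+\|_F\|Q\|_F ,
\]
where $(\cdot)_+$ is the positive part and $\|\cdot\|_F$ is the Frobenius norm.

The operator $P$ has the same nonzero eigenvalues as the Gram matrix $K$ of the retained $\xi_{is}$. Write $K=K_0+K_1$, where $K_0$ keeps the entries with $i=i'$. Each block of $K_0$ is a principal submatrix of $\mathrm{Id}-\sqrt{\pi_i}\sqrt{\pi_i}^{\top}$, so $K_0-\mathrm{Id}$ is negative semidefinite. The norm $\|(K-\mathrm{Id})_+\|_F$ is the distance from $K-\mathrm{Id}$ to the negative semidefinite cone, and is therefore at most $\|K_1\|_F$.

Pinsker's inequality for pairs of coordinates gives
\[
\|K_1\|_F^2\leq\frac2{\epsilon^2}\sum_{i\neq i'}I(A_i;A_{i'}),\qquad \|Q\|_F^2\leq\ell_B+2\sum_{j\neq j'}I(B_j;B_{j'}),
\]
under the conditional law. In the second bound, each diagonal block of the Gram matrix of the $\zeta_{jt}$ contributes at most $1$, because it is positive semidefinite with trace at most $1$.

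Take expectations, using $\E\tr Q=V$ and Cauchy--Schwarz. Together with the first group of terms, this gives
\[
\sD_1V-V\leq\frac1\epsilon\sqrt{2I_A(\ell_B+2I_B)}+2\partial_2\Psi .
\]
Now $\partial_1(V/p)=(\sD_1V-V)/p^2$. Integrating over $[p_1,p_2]$, averaging over $J$, and applying Cauchy--Schwarz once more proves (\ref{eq:var}).\hfill\qed

\subsection{Proof of Theorem~\ref{thm:fin}(b)}\label{app:first}

Theorem~\ref{thm:lin}(a) gives $\gamma_2(1,1)\geq ab-c$. Suppose that the upper bound fails. Then there are $\kappa>0$, a sequence $\delta=1-b\to0$, and binary sources with $\nu\Phi\geq ab-c+\kappa\delta$. Pad with constant coordinates so that $\ell_A=\ell_B$, and divide $G,V,\Psi,I_A,I_B$ by this common length. Implied constants below depend only on $a$ and $c$.

Put
\[
\alpha=1-\partial_1G,\qquad \beta=1-\partial_2G,\qquad \Delta(p,p')=G(p,p')-G(1,1)+2-p-p',
\]
and $\Delta^*=\max\{\Delta(c,1),\Delta(1,c)\}$. The functions $\alpha=-\partial_1\Delta$ and $\beta=-\partial_2\Delta$ take values in $[0,1]$ and are nonincreasing in both arguments. Also $\Delta(1,1)=0$, so $\Delta\geq0$. Our assumption becomes
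\begin{equation}\label{eq:excess}
\Delta(a,b)\geq\Delta^*+(1-a+\kappa)\delta .
\end{equation}

By convexity, $\Delta(a,1)\leq\Delta^*(1-a)/(1-c)$. Since $\Delta(a,b)\leq\Delta(a,1)+\delta$, inequality (\ref{eq:excess}) implies $\Delta^*=O(\delta)$. It also implies $\int_b^1\beta(a,p')\,dp'\geq(1-a+\kappa)\delta$, and hence
\begin{equation}\label{eq:beta}
\beta(a,p')\geq1-a+\kappa\qquad\text{for all }p'\leq b .
\end{equation}

\subsubsection*{Choosing a scale}
The function $\tau\mapsto\int_a^1\beta(p,1-\tau)\,dp$ is monotone with values in $[0,1]$. The number of values $2^j\delta$ in $[\delta,\sqrt\delta]$ tends to infinity. One of them, $\tau$, therefore satisfies
\begin{equation}\label{eq:scale}
\int_a^1\big[\beta(p,1-2\tau)-\beta(p,1-\tau)\big]dp=o(1).
\end{equation}
We apply Lemma~\ref{lem:var} with $p_1=a$, $p_2=1$, and $J=[1-2\tau,1-\tau]$. For $p\in[a,1]$ and $p'\in J$, monotonicity gives
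\begin{equation}\label{eq:small}
\alpha(p,p')\leq\frac{\Delta(c,p')}{a-c}\leq\frac{\Delta^*+2\tau}{a-c}=O(\tau),\qquad \beta(1,p')\leq\frac{\Delta^*}{p'-c}=o(1).
\end{equation}

\subsubsection*{The right side of (\ref{eq:var})}
By (\ref{eq:small}), $\langle I_A\rangle=O(\tau)$. By (\ref{eq:scale}), $\langle I_B\rangle=o(1/\tau)$. So the square-root term is $o(1)$ for fixed $\epsilon$.

Observed coordinates contribute nothing to $\Psi$. Thus $\Psi=p\Psi^\circ$, where $\Psi^\circ$ is defined using the law $\pi$ of $A_i$ given $Z_{S\setminus i}$. Take $\epsilon$ so small that $\eta(\epsilon)\leq\eta(3/4)$. Then $\psi(\pi(0))+\psi(\pi(1))=2\eta(\epsilon)$ whenever $\pi(0)\in[\frac14,\frac34]$. Outside this interval, the entropy of $\pi$ is below $\frac56$ bits. By (\ref{eq:exit}) and Markov's inequality, the expected fraction of such coordinates is at most $6\alpha$. Therefore
\[
2\eta(\epsilon)(1-6\alpha)\leq\Psi^\circ\leq2\eta(\epsilon).
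\]
With (\ref{eq:small}) and $|J|=\tau$, this gives $\langle\partial_2\Psi\rangle=O(\eta(\epsilon))$.

\subsubsection*{The left side of (\ref{eq:var})}
The binary entropy function $h$ satisfies $2h(t)-1\leq4t(1-t)\leq h(t)$, where the first inequality follows from Pinsker's. By (\ref{eq:exit}),
\[
p'(1-2\beta)\leq2V\leq1-\beta .
\]
So (\ref{eq:small}) gives $2\bar V(1)\geq1-o(1)$, and (\ref{eq:beta}) gives $2\bar V(a)\leq a-\kappa$. The left side of (\ref{eq:var}) is thus at least $\kappa/(2a)-o(1)$.

We conclude that $\kappa/(2a)\leq O(\eta(\epsilon))$, which is false for small $\epsilon$.\hfill\qed

\begin{thebibliography}{13}
\bibitem{KMA} D.~T.~H. Kao, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Blind index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017. Theorem numbers refer to arXiv:1504.06018.
\bibitem{BK} Y.~Birk and T.~Kol, ``Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.
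\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.
\bibitem{VLWL} A.~Vahid, S.-C. Lin, I.-H. Wang, and Y.-C. Lai, ``Content delivery over broadcast erasure channels with distributed random cache,'' arXiv:2105.00323, 2021.
\bibitem{MMRU} C.~M\'easson, A.~Montanari, T.~Richardson, and R.~Urbanke, ``The generalized area theorem and some of its consequences,'' arXiv:cs/0511039, 2005.
\bibitem{Jak} S.~K. Jakobsen, ``Mutual information matrices are not always positive semidefinite,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{KM} A.~Kireeva and J.-C. Mourrat, ``Breakdown of a concavity property of mutual information for non-Gaussian channels,'' arXiv:2304.05129, 2023.
\bibitem{Elias} P.~Elias, ``Error-free coding,'' \emph{Trans. IRE Prof. Group Inf. Theory}, vol.~4, 1954.
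\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.
\bibitem{DRY} S.~Dughmi, T.~Roughgarden, and Q.~Yan, ``From convex optimization to randomized mechanisms: Toward optimal combinatorial auctions,'' in \emph{Proc. STOC}, 2011; arXiv:1103.0040.
\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.
\bibitem{ESG} S.~El~Rouayheb, A.~Sprintson, and C.~Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010.
\bibitem{Mon} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{European Trans. Telecommun.}, vol.~19, no.~4, 2008.
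\end{thebibliography}

\end{document}
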